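\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf A Short Proof of the Heat Kernel Formula\\
for Homogeneous Bundles\\ over Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Avramidi's formula, which expresses the heat kernel
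diagonal of a homogeneous bundle over a symmetric space as a Gaussian integral
over the holonomy algebra. We replace the isometry group by the positive
definite elements of its complexification, where the metric is Riemannian and
the integrals converge absolutely. We prove that the formula gives the complete
asymptotic expansion on every symmetric space, and that it is exact for all
positive times when there is no compact factor. The three-sphere shows that
exactness cannot hold in general.
\end{abstract}

%=================================================================
\section{Introduction}

The coefficients in the short-time expansion of the heat kernel of a Laplacian
are polynomials in the curvature and its covariant derivatives \cite{gilkey}. On
a symmetric space the derivatives drop out, and one may ask for all coefficients
at once. Avramidi found a generating function for them, first for scalars
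\cite{avramidi96} and then for twisted spin-tensor bundles
\cite[Theorem 9]{avramidi07}. He averages isometries against a Gaussian on the
isometry group. The invariant metric of that group is indefinite in general and
the integrand has poles. Accordingly, he presents the result as a formal
solution that generates the heat coefficients, and argues that it should become
exact after regularization.

For compact spaces the expansion can be extracted from the classical heat kernel
of a compact group \cite{urakawa,camporesi}. The harder part is exactness on
non-compact spaces. There, for bundles without an additional Abelian field, the
trace of the formula is the identity-element case of Bismut's formula for
orbital integrals \cite[Theorem 6.1.1]{bismut}; see also \cite[Sec.~1]{shen}.
Bismut's theorem is much more general, and its proof by the hypoelliptic
Laplacian fills a monograph.

Our aim is a direct proof of both the asymptotic and the exact statement. The
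positive definite elements of the complexified isometry group form a Riemannian
manifold $Q$, and an explicit Gaussian solves the scalar heat equation on $Q$.
We integrate it over the imaginary holonomy directions, weighted by the
representation that defines the bundle. The result is the heat kernel of the
bundle, and its value at the origin is Avramidi's formula. Compact factors then
require only a change of sign.

Several ideas are borrowed. The combination of the Casimir operator with a
Gaussian on the group is that of \cite{avramidi96,avramidi07}. The passage to
the complex group, with integration over the complexified isotropy group, is
Flensted-Jensen's method for spherical functions \cite{fj}. For the trivial
bundle, Theorem~\ref{th:kernel} below is a form of his relation between the two
heat kernels, recently applied to split groups in \cite{shimada}. A related
integral over imaginary directions is used for compact groups in \cite{bauer}.
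The Gaussian on $Q$ is Gangolli's \cite{gangolli}, and we include its classical
verification. The duality between compact and non-compact heat coefficients is
also classical \cite{camporesi}. What we add is an elementary bundle version of
Flensted-Jensen's reduction, which needs no harmonic analysis, and the
observation that it proves Avramidi's formula.

%=================================================================
\section{Geometry of Symmetric Spaces}

\subsection{Curvature Algebra}

We use the textbook structure theory of symmetric spaces \cite{helgason}. Let
$M=M_0\times M_+\times M_-$ be a simply connected Riemannian symmetric space of
dimension $n$, with factors of Euclidean, compact and non-compact type. Write
$M=G/H$, where $G$ is the universal cover of the transvection group and $H$ is
the stabilizer of a point $o$. Then $\fg=\fm\oplus\fh$, where $\fm=T_oM$ and
$\fh=\fh_+\oplus\fh_-$ is the holonomy algebra. Put $p=\dim\fh$ and $N=n+p$.

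The metric of $\fm$ extends to an invariant symmetric form $\gamma$ on $\fg$
with $\fm\perp\fh$; on each irreducible non-flat factor it is a multiple of the
Killing form. Its restriction $\beta$ to $\fh$ is positive definite on $\fh_+$
and negative definite on $\fh_-$. Forms and representations are always extended
complex linearly. Choose a basis $(\xi_A)=(P_a,L_j)$ of $\fm\oplus\fh$ with the
$P_a$ orthonormal. The curvature tensor is given by
\begin{equation}
[P_a,P_b]=E^j{}_{ab}L_j\,,\qquad R_{abcd}=\beta_{jk}E^j{}_{ab}E^k{}_{cd}\,.
\label{riem}
\end{equation}
For $\omega=\omega^jL_j$ let $D(\omega)=\omega^jD_j$ and $F(\omega)=\omega^jF_j$
be the restrictions of $\ad\omega$ to $\fm$ and $\fh$. Let $R$ be the scalar
curvature, and put
\begin{equation}
R_H=-\tfrac14\beta^{jk}\tr F_jF_k\,,\qquad c=\tfrac18R+\tfrac16R_H\,.
\end{equation}
Invariance of $\gamma$ gives $(D_j)^a{}_b=-\beta_{jk}E^k{}_{ab}$, hence
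$\beta^{jk}\tr D_jD_k=-R$. It also gives
$\sum_a\tr(\ad P_a)^2=2\sum_{a,b}\gamma([P_a,[P_a,P_b]],P_b)=-2R$. Therefore
\begin{equation}
\gamma^{AB}\tr(\ad\xi_A\ad\xi_B)=-3R-4R_H=-24c\,.
\label{const}
\end{equation}

If a matrix $T$ is skew for a non-degenerate symmetric form, its non-zero
eigenvalues come in pairs $\pm z$. We set
\begin{equation}
J(T)=\det\left(\frac{\sinh(T/2)}{T/2}\right)^{1/2}
=\prod_{\text{pairs}}\frac{\sinh(z/2)}{z/2}\,,
\end{equation}
an entire function of $T$. Write $J_\fg(Z)=J(\ad Z)$,
$J_\fm(\omega)=J(D(\omega))$ and $J_\fh(\omega)=J(F(\omega))$. Then
\begin{equation}
J_\fg(\omega)=J_\fm(\omega)J_\fh(\omega)\,,\qquad \omega\in\fh_\CC\,.
\label{factor}
\end{equation}

\subsection{Homogeneous Bundles}

Let $\cV$ be a Hermitian bundle over $M$ with a unitary connection. We assume
that its curvature $\Omega$ is parallel and acts on the fiber $V$ at $o$ by
\begin{equation}
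\Omega_{ab}=-E^j{}_{ab}\cR_j+\cB_{ab}\,.
\label{curv}
\end{equation}
Here $\cR(\omega)=\omega^j\cR_j$ is a skew-Hermitian representation of $\fh$,
and $\cB$ is a two-form on the flat factor whose components commute with each
other and with $\cR$. The bundles of \cite[Sec.~2.5]{avramidi07}, complexified
if necessary, are of this form. The matrix $\cR^2=\beta^{jk}\cR_j\cR_k$ commutes
with $\cR(\fh)$.

\begin{proposition}\label{pr:rigid}
Let $\cV,\cV'$ be bundles with parallel curvature over $M$. A linear map of the
fibers at $o$ that intertwines the curvatures extends to a parallel bundle map.
\end{proposition}

\begin{proof}
The elements of ${\rm Hom}(\cV,\cV')$ annihilated by its curvature form a
parallel subbundle. This subbundle is flat, and $M$ is simply connected.
\end{proof}

Let $\Delta=-\nabla^*\nabla$. We quote two general facts, valid for any unitary
connection over a complete manifold.

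\begin{itemize}
\item[(A)] $\Delta$ is essentially self-adjoint on $C_c^\infty$. The operator
$e^{t\Delta}$ has a smooth kernel $U(t;x,x')$ and does not increase the supremum
norm \cite{guneysu}.

\item[(B)] As $t\to0$, $U(t;x,x)\sim(4\pi t)^{-n/2}\sum_m t^ma_m$. The
coefficient $a_m$ is a universal polynomial in $R_{abcd}$, $\Omega_{ab}$ and
their covariant derivatives at $x$. It is homogeneous of weight $2m$, where a
curvature has weight two and a derivative weight one. (See \cite{gilkey}; the
statement passes from closed to complete manifolds by finite propagation speed
\cite{cgt}.)
\end{itemize}

We write $U^{\rm diag}(t)=U(t;o,o)$.

\subsection{The Manifold of Positive Elements}
\label{sec:Q}

{\it From here to the end of Section 3 we assume $M=M_-$}, so that $\cB=0$.

The form $\gamma$ is positive definite on
\begin{equation}
\fq=\fm\oplus i\fh\,,
\end{equation}
and we denote its norm by $|\cdot|$. The algebra $i\fq$ is a compact real form
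of $\fg_\CC$. Represent $\fg_\CC$ and its adjoint group $G_\CC$ by matrices in
an orthonormal basis of $\fq$. Then $\fq$ is the set of Hermitian matrices in
$\fg_\CC$. By polar decomposition, $\exp$ is an analytic diffeomorphism of $\fq$
onto
\begin{equation}
Q=\{g^*g:\ g\in G_\CC\}\,.
\end{equation}
The group $G_\CC$ acts transitively on $Q$ by $x\mapsto g^*xg$. The stabilizer
of $1$ is the compact group $K$ with Lie algebra $i\fq$.

The bi-invariant holomorphic metric $\gamma(g^{-1}dg,g^{-1}dg)$ restricts to a
$G_\CC$-invariant metric on $Q$. By the formula for the differential of $\exp$,
at $x=e^Z$ this metric is
\begin{equation}
ds^2=\left|\frac{\sinh(\ad Z/2)}{\ad Z/2}\,dZ\right|^2\ \geq\ |dZ|^2\,.
\label{metric}
\end{equation}
The inequality holds because $\ad Z$ is Hermitian. Thus $Q$ is Riemannian, and
for $Z,Z'\in\fq$
\begin{equation}
d(e^Z,e^{Z'})\geq|Z-Z'|\,,\qquad d(e^Z,1)=|Z|\,,\qquad J_\fg(Z)\geq1\,.
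\label{dist}
\end{equation}
Also by (\ref{metric}), the submanifold $Q_H=\exp(i\fh)$ has Riemannian measure
$J_\fh(\omega)^2d\omega$, where $d\omega$ is Euclidean measure on $i\fh$.

\subsection{Comparison of Laplacians}

For $Z\in\fg_\CC$ let $r_Z$ and $\ell_Z$ be the holomorphic vector fields on
$G_\CC$ with values $gZ$ and $Zg$ at $g$. Every $r_Z$ commutes with every
$\ell_{Z'}$. As for any bi-invariant metric, the Laplace--Beltrami operator is
the Casimir operator
\begin{equation}
\cC=\gamma^{AB}r_{\xi_A}r_{\xi_B}=\gamma^{AB}\ell_{\xi_A}\ell_{\xi_B}\,.
\end{equation}
Both $Q$ and $G$ sit locally in $G_\CC$ as $\RR^N$ sits in $\CC^N$; for $Q$ use
the chart $Z\mapsto e^Z$. A holomorphic differential operator therefore acts on
smooth functions on either of them: in such a chart, replace complex partial
derivatives by real ones. This rule respects composition. For a vector field it
means that $df$ is extended complex linearly to the tangent space of $G_\CC$.

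On $Q$ the coordinate formula for the Laplace--Beltrami operator gives
$\cC=\Delta_Q$, and the chain rule gives
\begin{equation}
r_Zf(x)=\frac{\partial}{\partial z}\,f\bigl(e^{\bar zZ^*}xe^{zZ}\bigr)\Big|_{z=0}\,,
\label{wirt}
\end{equation}
where $\partial/\partial z$ is the Wirtinger derivative.

Call a smooth $V$-valued function on $G$ or on $Q$ {\it equivariant} if
\begin{equation}
r_Yf=-\cR(Y)f\qquad\mbox{for all }Y\in\fh\,.
\label{equiv}
\end{equation}
The map $(X,h)\mapsto e^Xh$ is a diffeomorphism $\fm\times H\to G$. Hence $H$ is
simply connected and $\cR$ integrates to $H$. Equivariant functions on $G$ are
the sections of $G\times_HV$. The canonical connection $\nabla_a=r_{P_a}$ of
this bundle has the parallel curvature $r_{[P_a,P_b]}=-E^j{}_{ab}\cR_j$, so
Proposition~\ref{pr:rigid} identifies the bundle with $\cV$. Its Laplacian is
$\sum_ar_{P_a}^2$, and therefore
\begin{equation}
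\cC=\Delta+\cR^2\qquad\mbox{on sections of }\cV\,.
\label{casimir}
\end{equation}

The manifolds $G$ and $Q$ share the submanifold $\exp\fm\cong M$. For a function
$f:Q\to V$ let $f^\flat$ be the section of $\cV$ that agrees with $f$ there,
that is, $f^\flat(e^Xh)=\cR(h)^{-1}f(e^X)$.

\begin{proposition}\label{pr:transfer}
If $f$ is equivariant on $Q$, then $(\Delta_Qf)^\flat=(\Delta+\cR^2)f^\flat$.
\end{proposition}

\begin{proof}
Let $x\in\exp\fm$. The differentials of $f$ and $f^\flat$ at $x$ agree on
$T_x(\exp\fm)$ by definition, and on $x\fh$ by (\ref{equiv}). These two spaces
span $T_xG_\CC$ over $\CC$. Hence $\ell_Zf=\ell_Zf^\flat$ on $\exp\fm$. Both
functions are again equivariant, because $\ell_Z$ commutes with $r_Y$. Thus
$(\ell_Zf)^\flat=\ell_Zf^\flat$, and the same argument applies to $\ell_Zf$.
This gives $(\cC f)^\flat=\cC f^\flat$, and (\ref{casimir}) finishes the proof.
\end{proof}

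%=================================================================
\section{Heat Semigroup}

\subsection{The Gaussian on $Q$}

\begin{proposition}\label{pr:gauss}
We have $c\leq0$, and the $K$-invariant function
\begin{equation}
\Phi_t(e^Z)=(4\pi t)^{-N/2}J_\fg(Z)^{-1}\exp\left(ct-\frac{|Z|^2}{4t}\right)
\label{Phi}
\end{equation}
satisfies $\partial_t\Phi_t=\Delta_Q\Phi_t$ for $t>0$.
\end{proposition}

\begin{proof}
Let $\fa\subset\fq$ be a maximal Abelian subspace. It meets every $K$-orbit in
$\fq$, and $\fa_\CC$ is a Cartan subalgebra whose roots are real on $\fa$. On
$\fa$ define
\[
\rho=\tfrac12\sum_{\alpha>0}\alpha\,,\qquad
\varpi=\prod_{\alpha>0}\alpha\,,\qquad
\delta=\prod_{\alpha>0}2\sinh\frac{\alpha}{2}\,,
\]
so that $J_\fg=\delta/\varpi$. Weyl's denominator formula
$\delta=\sum_w\det(w)e^{w\rho}$ gives $\Delta_\fa\delta=|\rho|^2\delta$ for the
flat Laplacian $\Delta_\fa$. The lowest Taylor term of this identity is
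$\Delta_\fa\varpi=0$.

By (\ref{metric}), the $K$-orbit through a regular point $e^A$, $A\in\fa$, is
orthogonal to the flat submanifold $\exp\fa$ and has volume proportional to
$\delta(A)^2$. So for a $K$-invariant function $f$, at such points,
\begin{equation}
\Delta_Qf=\delta^{-2}\,{\rm div}_\fa(\delta^2\,{\rm grad}_\fa f)
=\delta^{-1}(\Delta_\fa-|\rho|^2)(\delta f)\,.
\label{radial}
\end{equation}
Identities obtained from (\ref{radial}) extend to all of $Q$ by invariance and
continuity.

First, $\Delta_QJ_\fg^{-1}=-|\rho|^2J_\fg^{-1}$. Evaluate this at $Z=0$, where
$J_\fg^{-1}=1-\frac1{48}\tr(\ad Z)^2+\cdots$. By (\ref{const}) we get
$c=-|\rho|^2$.

Second, $\varpi$ is harmonic and homogeneous of degree $(N-\dim\fa)/2$. By
Euler's identity, $t^{-N/2}\varpi(A)e^{-|A|^2/4t}$ therefore solves the flat
heat equation on $\fa$. This function is a constant multiple of
$e^{-ct}\delta\,\Phi_t$, so (\ref{radial}) gives the claim.
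\end{proof}

For $x,y\in Q$ put $\Phi_t(x,y)=\Phi_t(y^{-1/2}xy^{-1/2})$. This function solves
the heat equation in $x$. Since $\Phi_t$ is $K$-invariant, it is invariant under
the simultaneous action of $G_\CC$ on $x$ and $y$. By (\ref{dist}),
\begin{equation}
0<\Phi_t(e^Z,e^{Z'})\leq(4\pi t)^{-N/2}e^{-|Z-Z'|^2/4t}\,.
\label{bound}
\end{equation}

\subsection{Integration over the Holonomy Directions}

Define a function on $Q$ with values in ${\rm End}\,V$ by
\begin{equation}
f_t(x)=\int_{i\fh}\Phi_t(x,e^\omega)\,e^{-\cR(\omega)}J_\fh(\omega)^2\,d\omega\,.
\label{ft}
\end{equation}
The operation $\flat$ is applied to it column by column.

\begin{theorem}\label{th:kernel}
If $M$ is of non-compact type, then
$U(t;\,\cdot\,,o)=e^{-t\cR^2}f_t^\flat$ for all $t>0$.
\end{theorem}

\begin{proof}
Put $u_t=e^{-t\cR^2}f_t^\flat$.

{\it Convergence.} The weight $e^{-\cR(\omega)}J_\fh(\omega)^2$ is
$O(e^{C|\omega|})$. By (\ref{bound}), the integral (\ref{ft}) converges locally
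uniformly in $(t,x)$. Hence $f_t$ solves $\partial_tf_t=\Delta_Qf_t$ in the
sense of distributions, and it is smooth by parabolic regularity.

{\it Heat equation.} For $Y\in\fh_\CC$ and $\omega\in i\fh$ define
$\omega'\in\fq$ by $e^{\omega'}=e^{Y^*}e^\omega e^Y$. Then
\[
\omega'\in i\fh\,,\qquad
e^{\cR(\omega')}=e^{\cR(Y^*)}e^{\cR(\omega)}e^{\cR(Y)}\,.
\]
Indeed, both statements hold for small $(Y,\omega)$ by the Campbell--Hausdorff
formula, and hence everywhere by real analyticity. So the isometry
$y\mapsto e^{Y^*}ye^Y$ preserves $Q_H$ and its Riemannian measure. Using it to
change variables in (\ref{ft}), we get
\[
f_t(e^{Y^*}xe^Y)=e^{-\cR(Y)}f_t(x)\,e^{-\cR(Y^*)}\,.
\]
Replace $Y$ by $zY$. The last factor is antiholomorphic in $z$, so (\ref{wirt})
shows that $f_t$ is equivariant. Proposition~\ref{pr:transfer} now gives
$\partial_tu_t=\Delta u_t$.

{\it Initial condition.} We claim that for every bounded continuous section
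$\varphi$
\begin{equation}
\lim_{t\to0}\int_Mu_t^*\varphi\;d{\rm vol}=\varphi(o)\,.
\label{initial}
\end{equation}
Parametrize $M$ by $e^X$, $X\in\fm$. The volume density
$\det_\fm(\sinh(\ad X)/\ad X)$ equals $1$ at $X=0$ and is $O(e^{C|X|})$. Insert
(\ref{ft}) and rescale $X$ and $\omega$ by $\sqrt t$. We have $X\perp\omega$ and
\[
\log\bigl(e^{-\sqrt t\,\omega/2}e^{\sqrt t\,X}e^{-\sqrt t\,\omega/2}\bigr)
=\sqrt t\,(X-\omega)+O(t)\,.
\]
Therefore
\[
t^{N/2}\Phi_t\bigl(e^{\sqrt t\,X},e^{\sqrt t\,\omega}\bigr)
\longrightarrow(4\pi)^{-N/2}e^{-(|X|^2+|\omega|^2)/4}\,.
\]
The limit has integral $1$, and by (\ref{bound}) it dominates the left side. The
product of the other factors tends to $\varphi(o)$ and is
$O(e^{C|X|+C|\omega|})$ for $t\leq1$. Dominated convergence proves
(\ref{initial}).

{\it Uniqueness.} Fix $v\in V$. By (\ref{bound}), $u_t(e^X)=O(e^{-|X|^2/4t})$
locally uniformly in $t>0$, so $t\mapsto u_tv$ is continuous in $L^2$. The heat
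equation gives
\[
(u_{t_2}v-u_{t_1}v,\psi)=\int_{t_1}^{t_2}(u_sv,\Delta\psi)\,ds
\]
for $\psi\in C_c^\infty$, and hence, by (A), for all $\psi$ in the domain of
$\Delta$. It follows that for $\varphi\in C_c^\infty$ the function
$s\mapsto(u_sv,e^{(T-s)\Delta}\varphi)$ has zero derivative on $(0,T)$. Thus
$(u_{t+s}v,\varphi)=(u_sv,e^{t\Delta}\varphi)$. The section $e^{t\Delta}\varphi$
is bounded and continuous by (A). Letting $s\to0$ and using (\ref{initial}), we
obtain $(u_tv,\varphi)=(v,(e^{t\Delta}\varphi)(o))_V$. This says that
$u_t=U(t;\,\cdot\,,o)$.
\end{proof}

%=================================================================
\section{Heat Kernel}

\subsection{Gaussian Average}

We return to a general $M$. Avramidi integrates over the contour
$e^{i\pi/4}\fh$, on which the Gaussian oscillates when $t>0$. We read it as the
limiting position of the contours
\begin{equation}
\Gamma=e^{i\theta_+}\fh_+\oplus e^{i\theta_-}\fh_-\,,\qquad
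0<\theta_+<\frac\pi4<\theta_-\leq\frac\pi2\,,
\end{equation}
on which ${\rm Re}\,\beta$ is positive definite. Define
\begin{equation}
\langle f(\omega)\rangle=\int_\Gamma\frac{d\omega^1\cdots d\omega^p}{(4\pi)^{p/2}}\,
(\det\beta_{jk})^{1/2}\,e^{-\beta(\omega,\omega)/4}f(\omega)\,,
\end{equation}
with the sign fixed by $\langle1\rangle=1$. Polynomials are averaged by Wick's
rule with $\langle\omega^j\omega^k\rangle=2\beta^{jk}$. The right side of
Avramidi's formula is
\begin{equation}
\begin{split}
W(t)={}&(4\pi t)^{-n/2}
\det{}_{TM}\left(\frac{\sinh(t\cB)}{t\cB}\right)^{-1/2}
\exp\left\{\left(\frac R8+\frac{R_H}6-\cR^2\right)t\right\}\\
&\times\left\langle\cosh\bigl[\sqrt t\,\cR(\omega)\bigr]\,
\frac{J_\fh(\sqrt t\,\omega)}{J_\fm(\sqrt t\,\omega)}\right\rangle .
\end{split}
\label{W}
\end{equation}

For $\omega\in\Gamma$ the eigenvalues of $D(\omega)$ lie on the lines
$ie^{i\theta_\pm}\RR$. On these lines $z/\sinh(z/2)$ and all its derivatives are
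bounded. So the function averaged in (\ref{W}), and each of its derivatives in
$s=\sqrt t$, is $O(e^{C|\omega|})$ for bounded real $s$. This has two
consequences. First, the integral converges absolutely, and by Cauchy's theorem
in the radial variables of $\fh_\pm$ it does not depend on $\theta_\pm$. Second,
the average is a smooth even function of $s$. Hence
\begin{equation}
W(t)\sim(4\pi t)^{-n/2}\sum_{m\geq0}t^mw_m\,,\qquad t\to0\,,
\end{equation}
where the $w_m$ are found by expanding (\ref{W}) in $t$ and applying Wick's rule
to each term.

\subsection{Heat Kernel Diagonal}

\begin{theorem}\label{th:main}
Let $M$ be a simply connected symmetric space and $\cV$ a bundle with the
parallel curvature (\ref{curv}).
\begin{enumerate}
\item[(a)] The functions $U^{\rm diag}(t)$ and $W(t)$ have the same asymptotic
expansion as $t\to0$, that is, $a_m=w_m$ for all $m$.
\item[(b)] If $M$ has no compact factor, then $U^{\rm diag}(t)=W(t)$ for all
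$t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the symmetry $\omega\mapsto-\omega$ we may replace
$\cosh[\sqrt t\,\cR(\omega)]$ in (\ref{W}) by $e^{-\sqrt t\,\cR(\omega)}$.

{\it Reduction to the factors.} The fiber $V$ is an orthogonal sum of spaces
$V_+\otimes V_-$, where $V_\pm$ is a representation of $\fh_\pm$ and the
$\cB_{ab}$ act as scalars. Proposition~\ref{pr:rigid}, applied to the
projections, splits $\cV$ accordingly, so we may assume $V=V_+\otimes V_-$. In
the same way a copy of $V_\pm$ in $V$ extends to a parallel subbundle $\cV_\pm$
of $\cV|_{M_\pm}$. By Proposition~\ref{pr:rigid} again, $\cV$ is the exterior
tensor product of $\cV_+$, $\cV_-$ and a line bundle over $M_0$ with curvature
$\cB$. Both $U^{\rm diag}$ and $W$ are multiplicative under such products, so we
treat the three factors separately.

{\it Non-compact type.} By Theorem~\ref{th:kernel}, (\ref{Phi}) and
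(\ref{factor}),
\[
U^{\rm diag}(t)=e^{-t\cR^2}f_t(1)
=\frac{e^{t(c-\cR^2)}}{(4\pi t)^{N/2}}\int_{i\fh}e^{-|\omega|^2/4t}\,
e^{-\cR(\omega)}\,\frac{J_\fh(\omega)}{J_\fm(\omega)}\,d\omega\,.
\]
After rescaling $\omega$ by $\sqrt t$, this is $W(t)$ with $\theta_-=\pi/2$.

{\it Euclidean type.} The normal form of a constant two-form splits $M_0$ into
lines, where the claim is trivial, and planes with $\cB_{12}=ib$, $b>0$. On such
a plane take the connection form $\frac{ib}2(x^1dx^2-x^2dx^1)$. Then $\Delta$
acts on radial functions as $\partial_1^2+\partial_2^2-b^2|x|^2/4$. Mehler's
function
\[
\frac{b}{4\pi\sinh(tb)}\exp\left(-\frac b4\coth(tb)\,|x|^2\right)
\]
solves the heat equation, by differentiation, and satisfies (\ref{initial}). The
uniqueness argument above shows that it is $U(t;x,0)$. Its value at $x=0$ is
$(4\pi t)^{-1}tb/\sinh(tb)=W(t)$. This completes the proof of (b).

{\it Compact type.} The algebra $i\fm\oplus\fh$ with the form $-\gamma$ defines
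the dual space $M'$, of non-compact type. The same representation $\cR$ defines
a homogeneous bundle over $M'$. In the basis $(iP_a,L_j)$ the quantities
$E^j{}_{ab}$ and $\beta_{jk}$ change sign, while $D_j$, $F_j$ and $\cR_j$ stay
the same. By (\ref{riem}) and (\ref{curv}) both curvatures change sign, so (B)
gives $a_m'=(-1)^ma_m$. The quantities $c$, $\cR^2$ and
$\langle\omega^j\omega^k\rangle$ also change sign, so $w_m'=(-1)^mw_m$. We have
already proved $a_m'=w_m'$. Hence $a_m=w_m$, and (a) follows.
\end{proof}

\subsection{Exactness on Compact Spaces}

{\bf Remarks.} The following two observations are not used above. They describe
what becomes of part (b) on compact spaces.

First, part (b) does not extend to all $M$, whatever contour is chosen. For
scalars on the unit sphere $S^3$ the representations $D$ and $F$ are equivalent.
So the function averaged in (\ref{W}) is the constant $1$, while $R=6$ and
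$R_H=3/2$. Thus
\[
W(t)=(4\pi t)^{-3/2}e^t\,,\qquad\mbox{whereas}\qquad
U^{\rm diag}(t)=\frac1{2\pi^2}\sum_{k\geq1}k^2e^{-(k^2-1)t}\,.
\]
Only the second function is bounded as $t\to\infty$. For general $M$ the
equality in \cite[Theorem 9]{avramidi07} must therefore be understood as in
part (a).

Second, Avramidi finds that on $S^2$ the formula is exact as a principal value
over the real contour. This holds for every bundle $G\times_HV$ with $G$ compact
and ${\rm rank}\,H={\rm rank}\,G$. To see it, we quote the classical formula for
the heat kernel $p_t$ of the compact simply connected group $G$
\cite{urakawa,maher}: at a regular element $g$, the value $p_t(g)$ is the sum of
the right side of (\ref{Phi}) over all $Z\in\fg$ with $e^Z=g$. The identity
(\ref{casimir}) holds here too, and integration over the fibers of $G\to M$
gives
\[
U^{\rm diag}(t)=e^{-t\cR^2}\int_Hp_t(h)\,\cR(h)^{-1}dh\,.
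\]
Since the ranks agree, almost every $h\in H$ is regular in $G$, and then all its
logarithms lie in $\fh$. Restrict the integral to the set
$|\det_\fm(1-{\rm Ad}\,h)|>\varepsilon$. Substitute $h=e^\omega$, with Jacobian
$J_\fh(\omega)^2$. The sum unfolds to an integral over $\fh$, which converges
absolutely because $J_\fm^{-1}$ grows polynomially on this set. We obtain
\[
U^{\rm diag}(t)=\frac{e^{t(c-\cR^2)}}{(4\pi t)^{N/2}}
\lim_{\varepsilon\to0}
\int\limits_{|\det(1-e^{D(\omega)})|>\varepsilon}
e^{-|\omega|^2/4t}\,e^{-\cR(\omega)}\,
\frac{J_\fh(\omega)}{J_\fm(\omega)}\,d\omega\,,
\]
which is (\ref{W}) taken as a principal value over $\fh$.

%=================================================================
\section{Conclusion}

Avramidi's formula is the value at the origin of the convergent integral
(\ref{ft}). The factor $J_\fm^{-1}J_\fh^{-1}$ comes from the Gaussian on $Q$,
the factor $J_\fh^2$ from the measure on $Q_H$, and the weight
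$e^{-\cR(\omega)}$ makes the integral equivariant. The only link needed between
$Q$ and $M$ is the comparison of first derivatives in
Proposition~\ref{pr:transfer}. The proof requires no explicit Killing fields or
their flows, no continuation in time, no hypoelliptic Laplacian and no
Plancherel formula. On spaces of non-compact type it also gives the heat kernel
off the diagonal.

%=================================================================
\end{document}
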